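# A Short Proof of the Approximate Capacity of Fast Fading Interference Channels with No CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sebastian, Karakus and Diggavi proved that an explicit rate region is achievable for the two-user fast fading interference channel (FF-IC) without channel state information at the transmitters (CSIT). They also proved that this region is within $c_{JG}+1$ bits of capacity, where $c_{JG}$ is the logarithmic Jensen's gap of the fading model. We give a short, self-contained proof with the same region and the same constant. Instead of splitting a message into common and private parts, we assign it a cloud center at random. The common rates can then be arbitrary real numbers, and one family of inequalities serves as both the inner bound and, after a shift, the outer bound. Neither the Han–Kobayashi coding theorem nor any known outer bound is assumed.

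## I. Introduction

In an FF-IC without CSIT, a transmitter does not know how much interference it is causing. The main theorem of Sebastian, Karakus and Diggavi [1, Theorem 8] shows that knowing the average amount is enough to approach capacity within a constant, provided the fading has a finite logarithmic Jensen's gap. This paper gives a simpler proof of that theorem.

### A. Related work

Etkin, Tse and Wang [2] showed that the Han–Kobayashi scheme [3] is within one bit of capacity for fixed gains, when the private signal reaches the other receiver at noise level. For fading channels, Farsani [4] obtained a one-bit gap with partial CSIT, and Zhu and Guo [5] obtained a constant gap for one-sided interference without CSIT.

The proof in [1] follows [2]. It quotes the seven-inequality form of the Han–Kobayashi region due to Chong, Motani, Garg and El Gamal [6], adapts seven outer bounds to fading, and compares the two lists. The quoted theorem contains much of the work. After the error analysis, Fourier–Motzkin elimination leaves two unwanted inequalities, and a further argument removes them by changing the input distribution. Karmakar and Varanasi [7] discuss this step and the resulting use of three coding schemes.

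The shortest route to such gaps that we know is that of Telatar and Tse [8], which builds on El Gamal and Costa [9] and is presented in [10, Ch. 6]. It bounds each rate in four ways and adds the bounds so that the multi-letter terms cancel. For achievability it still relies on [6]. Raja, Prabhakaran and Viswanath [11] match genie-aided bounds to the error events of a superposition code. To our recollection, they also compare the bounds before eliminating the sub-rates, and they relax the sign constraints on those rates by an argument over input distributions.

### B. Contribution and outline

The simplification lies in the code. With randomly assigned cloud centers, a single error calculation for a single input distribution gives rate conditions with no sign constraints. The two unwanted inequalities never appear, and the projection of these conditions is exactly the region of [1]. The multi-letter terms of the converse can then be used directly as the common rates, so no separate outer region has to be derived and compared.

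The other ingredients are known. The power split is from [1], [2], the decoder is the non-unique decoder of [6], and the genie signals and entropy bounds are those of [2], [8]. Our estimate of the error probability is a standard random-coding union bound, as in [12]. Random binning has been used to produce superposition codes by Yassaee, Aref and Gohari [13], and in place of rate splitting on broadcast channels by Bracher and Wigger [14].

Section II gives the model and Section III recalls the logarithmic Jensen's gap. Section IV states and proves the theorem, and observes that the proof also covers cyclic channels with any number of users. The separate results of [1] on feedback and on the value of CSIT are not treated here.

## II. Model and Notation

Throughout, $k\in\{1,2\}$ is a user and $j$ is the other user. At time $i$, receiver $k$ (Rx$k$) observes

$$Y_k(i)=g_{kk}(i)X_k(i)+g_{jk}(i)X_j(i)+Z_k(i).$$

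The noises are i.i.d. $\mathcal{CN}(0,1)$. The gains have finite second moments and are i.i.d. in time. The four links, the two noises and the two uniform messages are mutually independent. Rx$k$ knows $g_{kk}$ and $g_{jk}$. The transmitters know only the statistics and have no feedback. Every codeword of length $n$ satisfies $\|X_k\|^2\le n$. The capacity region $\mathcal C$ is the closure of the set of rate pairs attainable with vanishing average error probability.

Logarithms are to base 2, and $x^+=\max(x,0)$. In the coding arguments, signals and gains are vectors of length $n$, operations on them are componentwise, and $g$ denotes all the gains in the block. An expression such as $\mathbb E\log(1+|g_{11}|^2)$ refers to a single time. We put

$$INR_k=\mathbb E|g_{kj}|^2,\qquad \lambda_k=\min(1/INR_k,\,1).$$

As in [1], a region $\mathcal R\subset\mathbb R^2$ has *capacity gap* at most $\delta$ if $(R_1-\delta,R_2-\delta)\in\mathcal R$ for every $(R_1,R_2)\in\mathcal C$. Since this may involve negative coordinates, we call $\mathcal R$ *achievable* if $(R_1^+,R_2^+)\in\mathcal C$ for every $(R_1,R_2)\in\mathcal R$.

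## III. The logarithmic Jensen's gap

**Definition 1** ([1]). The logarithmic Jensen's gap $c_{JG}$ of a fading model is the least $c$ such that

$$\log(a+\mathbb EW)-\mathbb E\log(a+W)\le c$$

for all $a\ge0$ and all link strengths $W$ (squared magnitudes of gains) that occur in the model.

Jensen's inequality gives $c_{JG}\ge0$. We use the definition only through the following consequence.

**Lemma 2.** *Let $W$ be a link strength. Let $a\ge1$ and $b\ge0$ be integrable random variables, with $(a,b)$ independent of $W$. Then*

$$\mathbb E\log\Big(a+\frac b{1+W}\Big)\le \mathbb E\log\Big(a+\frac b{1+\mathbb EW}\Big)+c_{JG}.$$

*Proof.* The left side equals $\mathbb E\log\big(a(1+W)+b\big)-\mathbb E\log(1+W)$. Apply Jensen's inequality in $W$ to the first term and Definition 1 to the second. ∎

## IV. Approximate Capacity Region of the FF-IC

For $s,t\in\{0,1\}$ define

$$A_k^{st}=\mathbb E\log\big(1+\lambda_k^{s}\,|g_{kk}|^2+\lambda_j^{1-t}\,|g_{jk}|^2\big)-1. \tag{1}$$

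In this notation, the region $\mathcal R_{NFB}$ of [1] is given by

$$R_1\le A_1^{00},\qquad R_2\le A_2^{00},\tag{2a}$$

$$R_1+R_2\le\min\big(A_1^{10}+A_2^{01},\;A_2^{10}+A_1^{01},\;A_1^{11}+A_2^{11}\big),\tag{2b}$$

$$2R_1+R_2\le A_1^{10}+A_1^{01}+A_2^{11},\qquad R_1+2R_2\le A_2^{10}+A_2^{01}+A_1^{11}.\tag{2c}$$

**Theorem 3** ([1, Theorem 8]). *If $c_{JG}$ is finite, then $\mathcal R_{NFB}$ is achievable and has capacity gap at most $c_{JG}+1$ bits per channel use.*

*Proof.* This follows from Claims 4, 5 and 6 in subsection IV-B. ∎

### A. Discussion

The whole proof concerns the system

$$R_k-sT_k+tT_j\le A_k^{st}\qquad\text{for all }k\in\{1,2\},\ s,t\in\{0,1\},\tag{3}$$

in which $T_1$ and $T_2$ are *arbitrary real numbers*. In the code, $T_k$ is the rate of the cloud centers of user $k$, and $(s,t)$ is the type of a decoding error. In the converse, $T_k$ is the rate at which a given code leaks information across the interfering link, and $(s,t)$ selects the side information.

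Ordinary rate splitting also requires $0\le T_k\le R_k$. Combining $T_2\le R_2$ with (3) forces $R_1\le A_1^{10}+A_2^{11}$, which is not part of (2). This inequality and its mirror image are the two that have to be removed in [6].

Random assignment avoids this. Under rate splitting, $2^{n(R_k-T_k)}$ is the number of messages in a cloud, so it must be at least 1. Under random assignment, it bounds the *expected* number of *other* messages in the transmitted cloud, and it may well be smaller than 1.

### B. Proof of Theorem 3

**Claim 4.** *$(R_1,R_2)\in\mathcal R_{NFB}$ if and only if (3) holds for some real $T_1,T_2$.*

*Proof.* The cases $s=t=0$ of (3) are (2a). With $B_k^{st}=A_k^{st}-R_k$, the other six cases say that

$$T_1\in[-B_1^{10},B_2^{01}],\qquad T_2\in[-B_2^{10},B_1^{01}],\qquad T_1-T_2\in[-B_1^{11},B_2^{11}].$$

These three intervals are nonempty exactly when (2b) holds. As $T_1$ and $T_2$ range over the first two, $T_1-T_2$ ranges over $[-B_1^{10}-B_1^{01},\,B_2^{01}+B_2^{10}]$. This meets the third interval exactly when (2c) holds. ∎

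**Claim 5** (Achievability). *If real numbers $R_1,R_2,T_1,T_2$ satisfy (3), then $(R_1^+,R_2^+)\in\mathcal C$.*

*Proof.* Fix $\epsilon>0$ and put

$$P=2^{-\epsilon},\qquad M_k=\lceil2^{n(R_k-3\epsilon)}\rceil,\qquad L_k=\lceil2^{nT_k}\rceil .$$

*Encoding.* For each user $k$, draw the following, all independently:

- cloud centers $U_k(1),\dots,U_k(L_k)$ with i.i.d. $\mathcal{CN}(0,P(1-\lambda_k))$ entries;
- for each message $m\in\{1,\dots,M_k\}$, a vector $V_k(m)$ with i.i.d. $\mathcal{CN}(0,P\lambda_k)$ entries;
- for each message $m$, a label $b_k(m)$ uniform on $\{1,\dots,L_k\}$.

The codeword for $m$ is $X_k(m)=U_k(b_k(m))+V_k(m)$. We impose the power constraint at the end.

*Decoding.* By symmetry we consider only Rx1. Let $\phi_v$ be the density of a vector with independent $\mathcal{CN}(0,v(i))$ entries. Rx1 finds a pair $(m,b)$ maximizing

$$f(m,b)=\phi_v\big(Y_1-g_{11}X_1(m)-g_{21}U_2(b)\big),\qquad v=1+P\lambda_2|g_{21}|^2,$$

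and outputs $m$.

*Counting rivals.* By symmetry of the ensemble, assume both users send message 1. Write $U_k^\star=U_k(b_k(1))$ and $f^\star=f(1,b_2(1))$. Call $(m,b)$ a *rival* if $m\ne1$. An error requires a rival with $f(m,b)\ge f^\star$.

A rival has type $(s,t)$, where $s$ is the indicator of $b_1(m)=b_1(1)$ and $t$ is the indicator of $b\ne b_2(1)$. Let $N_{st}$ be the number of rivals of this type. We use $\lceil x\rceil-1\le x\le\lceil x\rceil$, with the convention $0^0=1$. Whatever the signs of the rates, (3) gives

$$\mathbb EN_{st}\le(M_1-1)\,L_1^{-s}\,(L_2-1)^t\le2^{n(R_1-sT_1+tT_2-3\epsilon)}\le2^{n(A_1^{st}-3\epsilon)}.\tag{4}$$

*Error probability.* Let $\mathcal F$ consist of all labels, gains and noises, together with $U_k^\star$ and $V_k(1)$ for $k=1,2$. It determines $Y_1$, $f^\star$ and each $N_{st}$. Given $\mathcal F$, the vector $g_{11}X_1(m)+g_{21}U_2(b)$ of a rival of type $(s,t)$ has independent Gaussian entries, with

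$$\text{mean }\ \mu_{st}=s\,g_{11}U_1^\star+(1-t)\,g_{21}U_2^\star,\qquad\text{variance }\ P\lambda_1^s|g_{11}|^2+tP(1-\lambda_2)|g_{21}|^2 .$$

Variances add under convolution, so

$$\mathbb E[f(m,b)\mid\mathcal F]=q_{st}:=\phi_{v_{st}}(Y_1-\mu_{st}),\qquad v_{st}=1+P\lambda_1^s|g_{11}|^2+P\lambda_2^{1-t}|g_{21}|^2 .$$

The union bound and Markov's inequality now give

$$\mathbb P(\text{error}\mid\mathcal F)\le\sum_{s,t}N_{st}\,\frac{q_{st}}{f^\star}.\tag{5}$$

Given only $g$, the vector $Y_1-\mu_{st}$ has density $\phi_{v_{st}}$. Likewise $f^\star=\phi_v(g_{21}V_2(1)+Z_1)$, and its argument has density $\phi_v$. By the law of large numbers, in probability,

$$\frac1n\log\frac{f^\star}{q_{st}}\longrightarrow\mathbb E\log v_{st}-\mathbb E\log v\ \ge\ A_1^{st}-\epsilon .$$

The inequality holds because $\mathbb E\log v_{st}\ge A_1^{st}+1+\log P$ and $\mathbb E\log v\le\log(1+\lambda_2INR_2)\le1$.

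Thus, outside an $\mathcal F$-measurable event of probability $o(1)$, we have $q_{st}/f^\star\le2^{-n(A_1^{st}-2\epsilon)}$ for all four types. By (4) and (5),

$$\mathbb P(\text{error})\le o(1)+4\cdot2^{-n\epsilon}\longrightarrow0 .$$

*Power.* Let each transmitter send zero whenever its codeword has energy above $n$. A codeword has i.i.d. $\mathcal{CN}(0,P)$ entries with $P<1$, so this adds only $o(1)$ to the error probability. Hence some sequence of deterministic codes meets the power constraint and is reliable at both receivers. Its rates tend to $(R_k-3\epsilon)^+$. Let $\epsilon\to0$. ∎

**Claim 6** (Capacity gap). *Let $\delta=c_{JG}+1$. If $(R_1,R_2)\in\mathcal C$, then $(R_1-\delta,R_2-\delta)\in\mathcal R_{NFB}$.*

*Proof.* Since $\mathcal R_{NFB}$ is closed, we may assume that $(R_1,R_2)$ is attained by a sequence of codes. The inputs $X_1,X_2$ are independent of each other and of $g$. Fano's inequality gives $n(R_k-\epsilon_n)\le I(X_k;Y_k\mid g)$ with $\epsilon_n\to0$. For the code of length $n$, define

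$$T_k=\frac1nI(X_k;\,g_{kj}X_k+Z_j\mid g)=\frac1nh(g_{kj}X_k+Z_j\mid g)-\log\pi e .$$

We show that (3) holds with these $T_k$ and the rates $R_k-\delta-\epsilon_n$. By symmetry take $k=1$. Fix $s,t$ and put

$$S=s\,g_{12}X_1+Z_2,\qquad Y=g_{11}X_1+t\,g_{21}X_2+Z_1 .$$

Given $g$, the output $Y_1=Y+(1-t)g_{21}X_2$ is either $Y$ itself or $Y$ plus a vector independent of $(X_1,Y)$. Therefore

$$\begin{aligned}n(R_1-\epsilon_n)&\le I(X_1;S,Y\mid g)\\&=I(X_1;S\mid g)+h(Y\mid S,g)-h(t\,g_{21}X_2+Z_1\mid g)\\&=nsT_1+h(Y\mid S,g)-ntT_2-n\log\pi e .\end{aligned}\tag{6}$$

To bound $h(Y\mid S,g)$, we subtract a linear estimate of $Y$ from $S$. With $D=1+s|g_{12}|^2$ and $\alpha=s\,g_{11}g_{12}^*/D$,

$$Y-\alpha S=\frac{g_{11}}D X_1-\alpha Z_2+t\,g_{21}X_2+Z_1 .$$

Given $g$, the entry at time $i$ has variance

$$\frac{|g_{11}|^2\big(p_1(i)+s|g_{12}|^2\big)}{D^2}+t|g_{21}|^2p_2(i)+1,$$

where the gains are taken at time $i$ and $p_k(i)=\operatorname{Var}X_k(i)$. The numbers $p_k(i)$ are deterministic, with time average at most 1, and the gains have the same law at every time. The Gaussian entropy bound and concavity of the logarithm give

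$$\frac1nh(Y\mid S,g)\le\frac1nh(Y-\alpha S\mid g)\le\log\pi e+\mathbb E\log\Big(1+t|g_{21}|^2+\frac{|g_{11}|^2}{1+s|g_{12}|^2}\Big).$$

Substitute this into (6), and apply Lemma 2 if $s=1$:

$$R_1-\epsilon_n-sT_1+tT_2\le\mathbb E\log\Big(1+t|g_{21}|^2+\frac{|g_{11}|^2}{1+s\,INR_1}\Big)+c_{JG}\le A_1^{st}+\delta .$$

The last step uses $t\le\lambda_2^{1-t}$ and $1/(1+s\,INR_1)\le\lambda_1^s$.

By Claim 4, $(R_1-\delta-\epsilon_n,\,R_2-\delta-\epsilon_n)\in\mathcal R_{NFB}$. Let $n\to\infty$. ∎

### C. Cyclic fast fading interference channel

The number of users mattered only in Claim 4. Consider $K\ge2$ users, indexed modulo $K$, with

$$Y_k=g_{kk}X_k+g_{k+1,k}X_{k+1}+Z_k$$

and the other assumptions of Section II. Put $INR_k=\mathbb E|g_{k,k-1}|^2$, and read (1) and (3) with $j=k+1$ for $k=1,\dots,K$.

**Corollary 7.** *The set of $(R_1,\dots,R_K)$ for which (3) has a real solution $(T_1,\dots,T_K)$ is achievable and has capacity gap at most $c_{JG}+1$.*

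*Proof.* The set is a projection of a polyhedron, so it is closed. At Rx$k$, repeat the proofs of Claims 5 and 6 with users $k,k+1$ in place of $1,2$. In the definitions of $T_k$, $S$, $D$ and $\alpha$, the outgoing link and its noise are now $g_{k,k-1}$ and $Z_{k-1}$. ∎

For fixed gains $c_{JG}=0$, so the gap is one bit for every $K$ and all link strengths. For comparison, Zhou and Yu [15] obtained two bits for general $K$ in the weak interference regime, using Fourier–Motzkin elimination.

## V. Conclusion

Assigning cloud centers at random removes the sign constraints that rate splitting places on the common rates. The theorem of [1] then follows, with its region and constant unchanged, from one union bound, one chain of entropy inequalities and a comparison of three intervals. We leave open whether the same device shortens the proofs for channels with feedback.
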